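\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\DG}{D_N^{\mathrm{gGUE}}}

\title{The probability of positive-definiteness in the gGUE via Freud's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the asymptotic formula of Dea\~no and Simm for the probability that an $N\times N$ matrix from the generalised Gaussian Unitary Ensemble (gGUE) is positive definite, including the constant term and the error $\bigO(N^{-1})$. A contraction estimate for Freud's equation replaces the Riemann--Hilbert analysis. Only the first correction to the recurrence coefficients is needed, and every calculation is done by hand.
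\end{abstract}

\section{Introduction and main results}

The \emph{Gaussian Unitary Ensemble} (GUE) is the law on $N\times N$ Hermitian matrices with density proportional to $\exp(-N\,\mathrm{Tr}\,M_N^2)$; see \cite{Mehta} for background. When $M_N$ models the Hessian of a random landscape at a critical point, $\mathbb{P}(M_N>0)$ is the chance that this point is a local minimum.

Dean and Majumdar \cite{DM} found the leading behaviour of this probability by a Coulomb gas argument. Borot, Eynard, Majumdar and Nadal \cite{BEMN} refined it to
\[
\log\mathbb{P}(M_N>0)=-c_1N^2+c_2\log N+c_3+o(1),
\]
where, with $\zeta$ the Riemann zeta function,
\begin{equation}\label{constants}
c_1=\frac{\log 3}{2},\qquad c_2=-\frac1{12},\qquad c_3=\frac{\log 3}{8}-\frac{\log 2}{6}+\zeta'(-1).
\end{equation}
Their method, based on loop equations, was made rigorous by Borot and Guionnet \cite{BG}. Dea\~no and Simm \cite{DS} extended the formula to the \emph{generalised GUE}, whose density is proportional to
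\begin{equation}\label{gGUE}
|\det M_N|^{\lambda}\exp(-N\,\mathrm{Tr}\,M_N^2),\qquad \lambda>-1.
\end{equation}
This paper gives a new proof of their result.

\begin{theorem}[Dea\~no and Simm]\label{Th1}
Fix $\lambda>-1$ and let $M_N^{(\lambda)}$ have the law \eqref{gGUE}. As $N\to\infty$,
\begin{equation}\label{main}
\begin{split}
\log\mathbb{P}(M_N^{(\lambda)}>0)={}&-c_1N^2-\frac{\lambda\log 3}{2}N+\Big(c_2+\frac{\lambda^2}{4}\Big)\log N+c_3\\
&+\frac{3\lambda^2}{4}\log 2-\frac{\lambda^2}{2}\log 3\\
&-\log\frac{G(\frac32)G(\frac12)G(\lambda+1)}{G(\frac{\lambda+3}{2})G(\frac{\lambda+1}{2})G(1)}+\bigO(N^{-1}),
\end{split}
\end{equation}
where $G$ is the Barnes $G$-function and $c_1,c_2,c_3$ are given by \eqref{constants}.
\end{theorem}

The proof in \cite{DS} deforms the weight into the Laguerre weight, and we keep that strategy. There, a steepest descent analysis with Airy and Bessel parametrices shows that the recurrence coefficients have a uniform expansion. Computer algebra then supplies the terms through order $N^{-2}$ and the resulting integrals. Charlier and Gharakhloo \cite{CG} later treated general Laguerre-type potentials, also by Riemann--Hilbert methods, with error $\bigO(N^{-1}\log N)$. Further terms for the semi-classical Laguerre weight are computed in \cite{MC}.

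Our tool is the recurrence of Freud \cite{Freud}, which was used for formal calculations of the free energy in \cite{BIZ}. Extracting asymptotics from the positivity of its solution is an old idea, due to Freud and developed by Lew and Quarles \cite{LQ}. See also \cite{BMN} and the recent papers \cite{LTM,CFJ}, the second of which corrects parity-dependent coefficients in the first. These papers expand the recurrence coefficients of one fixed weight. Such expansions determine the Hankel determinant only up to constants of summation. What we add is an estimate that is uniform along the whole deformation, and the observation that first order accuracy in it is enough.

To set up the proof, define
\begin{align*}
D_N(t,g)&=\det\Big[\int_0^\infty x^{i+j+\lambda}e^{-tx-gx^2}\,dx\Big]_{i,j=0}^{N-1},\\
\DG&=\det\Big[\int_{\mathbb{R}} x^{i+j}|x|^{\lambda}e^{-x^2}\,dx\Big]_{i,j=0}^{N-1},
\end{align*}
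where $t,g\ge0$ are not both zero. Pass to the eigenvalues in \eqref{gGUE}, rescale them by $\sqrt N$, and apply Heine's formula \cite{Mehta,Szego}. This gives $\mathbb{P}(M_N^{(\lambda)}>0)=D_N(0,1)/\DG$. Rescaling $x$ in each matrix entry also gives
\begin{equation}\label{scaling}
D_N(ct,c^2g)=c^{-N(N+\lambda)}D_N(t,g),\qquad c>0.
\end{equation}
We put $\nu=N+\lambda/2$, so that $N(N+\lambda)=\nu^2-\lambda^2/4$, and follow the path
\begin{equation}\label{path}
t=\nu(1-3s),\qquad g=\frac{\nu s}{2},\qquad 0\le s\le\frac13.
\end{equation}
Let $F(s)$ be the value of $\log D_N(t,g)$ on this path. It is continuous on $[0,\frac13]$ and smooth in the interior. Using \eqref{scaling} at both endpoints, we obtain
\begin{equation}\label{start}
\log\mathbb{P}(M_N^{(\lambda)}>0)=F(\tfrac13)-F(0)-\frac{N(N+\lambda)}{2}\log(6\nu)+\log\frac{D_N(1,0)}{\DG}.
\end{equation}
The last term is a ratio of products of Gamma functions, and is expanded in Lemma \ref{lem:A}. The difference $F(\frac13)-F(0)$ is found in three steps.
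\begin{enumerate}
\item Freud's equation turns $F'(s)$ into a cubic polynomial in two consecutive recurrence coefficients.
\item The same equation, being diagonally dominant, determines these coefficients to first order, uniformly in $s$.
\item This gives $F'(s)$ as a simple rational function, up to $\bigO(N^{-1})$, which we integrate.
\end{enumerate}
Besides the basic theory of orthogonal polynomials, we quote only the norms of the Laguerre polynomials and two classical formulas for $G$. They are stated in Appendix \ref{app}. All implied constants depend on $\lambda$ alone, and $N$ may be even or odd.

\section{Proof of Theorem \ref{Th1}}

Let $P_k$ be the monic orthogonal polynomials for the even weight
\[
w(y)=|y|^{2\lambda+1}e^{-ty^2-gy^4},\qquad y\in\mathbb{R},
\]
and let $h_k=\int P_k^2w\,dy$. Each $P_k$ has the parity of $k$, and
\begin{equation}\label{TTRR}
yP_k=P_{k+1}+b_kP_{k-1},\qquad b_0=0,\qquad b_k=\frac{h_k}{h_{k-1}}>0\quad(k\ge1).
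\end{equation}
The substitution $x=y^2$ shows that $D_N(t,g)$ is the Gram determinant of $1,y^2,\dots,y^{2N-2}$ in $L^2(w)$. Therefore
\begin{equation}\label{product}
D_N(t,g)=h_0h_2\cdots h_{2N-2}.
\end{equation}
From now on $t$ and $g$ are given by \eqref{path}. For any sequence $u$ we write
\[
(Su)_k=u_{k-1}+u_k+u_{k+1}.
\]

\begin{remark}
The path \eqref{path} is chosen so that $b_k$ stays close to $1$ for $k$ near $2N$. Equivalently, the limiting spectrum stays equal to $[0,4]$. Interpolations with fixed support are also used in \cite{BWW,CG}.
\end{remark}

\begin{lemma}[Deformation equation]\label{lem:def}
Let $H=b_1+\dots+b_{2N-1}$. For $0<s<\frac13$,
\begin{equation}\label{deform}
F'(s)=\frac{(1+3s)\nu H-N(N+\lambda)}{2s}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\partial_tP_k$ has degree less than $k$, so it is orthogonal to $P_k$. By \eqref{TTRR},
\[
\partial_th_k=-\int (yP_k)^2w\,dy=-(b_k+b_{k+1})h_k.
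\]
Thus \eqref{product} gives $\partial_t\log D_N=-H$. Differentiating \eqref{scaling} at $c=1$ then gives $2g\,\partial_g\log D_N=tH-N(N+\lambda)$. Insert both identities into $F'=(-3\nu\,\partial_t+\frac{\nu}{2}\partial_g)\log D_N$.
\end{proof}

The next two identities are known. The first is Freud's equation. The second expresses $H$ as a Painlev\'e IV Hamiltonian; compare \cite{Okamoto,FW,CJ}. We prove both directly.

\begin{proposition}[String equation]\label{prop:string}
For $n\ge0$ put $a_{2n}=n$ and $a_{2n+1}=n+\lambda+1$. Then
\begin{equation}\label{freud}
b_k\big(1-3s+s(Sb)_k\big)=\frac{a_k}{\nu},\qquad k\ge1.
\end{equation}
Moreover, with $\xi=b_{2N}-1$ and $\eta=b_{2N-1}-1$,
\begin{equation}\label{cubic}
H=\nu(1+s)+\frac{\lambda}{2}(\xi-\eta)-\nu(1-s)\xi\eta-\nu s(\xi+\eta)(\xi+\eta+\xi\eta).
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $P_kP_{k-1}$ is odd and $2\lambda+2>0$, so $P_kP_{k-1}w$ vanishes at $0$ and is absolutely continuous. Its derivative therefore has integral zero, which reads
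\[
kh_{k-1}+(2\lambda+1)\int\frac{P_kP_{k-1}}{y}\,w\,dy=\int(2ty+4gy^3)P_kP_{k-1}w\,dy.
\]
For even $k$ the integral on the left is $0$, because $P_{k-1}/y$ is a polynomial of degree less than $k$. For odd $k$ it is $h_{k-1}$, because $P_k/y$ is monic of degree $k-1$. So the left side is $2a_kh_{k-1}$. By \eqref{TTRR}, the right side is $(2t+4g(Sb)_k)h_k$. Hence $b_k(t+2g(Sb)_k)=a_k$, which is \eqref{freud}.

Now let
\[
H_k=a_kb_{k-1}+a_{k-1}b_k-b_kb_{k-1}\big(t+2g(b_k+b_{k-1})\big).
\]
Then $H_1=0$, and for $k\ge1$,
\[
H_{k+1}-H_k=(a_{k+1}-a_{k-1})b_k+(b_{k+1}-b_{k-1})\big[a_k-b_k(t+2g(Sb)_k)\big]=b_k.
\]
Summing over $k$ gives $H=H_{2N}$. Since $a_{2N}=\nu-\lambda/2$ and $a_{2N-1}=\nu+\lambda/2$, this says
\[
H=\nu(2+\xi+\eta)+\frac{\lambda}{2}(\xi-\eta)-\nu(1+\xi)(1+\eta)\big(1-s+s(\xi+\eta)\big).
\]
Expanding the last product gives \eqref{cubic}.
\end{proof}

In \eqref{cubic}, the large factor $\nu$ multiplies no term that is linear in $\xi$ or $\eta$. For this reason the following first order estimate suffices. It is proved in Section \ref{sec:est}.

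\begin{proposition}\label{prop:est}
As $N\to\infty$, uniformly for $s\in[0,\frac13]$,
\[
\xi=\frac{\omega}{\nu}+\bigO\Big(\frac{s}{N^2}\Big),\qquad
\eta=-\frac{\omega}{\nu}+\bigO\Big(\frac{s}{N^2}\Big),
\]
where
\begin{equation}\label{omega}
\omega=\frac{1}{4(1+3s)}-\frac{2\lambda+1}{4(1-s)}=-\frac{1}{1-s}\Big(\frac{\lambda}{2}+\frac{s}{1+3s}\Big).
\end{equation}
\end{proposition}

We can now finish the proof of the theorem. Both $\xi+\eta$ and $\xi\eta$ are $\bigO(N^{-2})$, so the last term of \eqref{cubic} is $\bigO(sN^{-3})$. The other terms give
\begin{align*}
\nu H&=\nu^2(1+s)+\lambda\omega+(1-s)\omega^2+\bigO(s/N)\\
&=\nu^2(1+s)+\frac{1}{1-s}\Big(\frac{s^2}{(1+3s)^2}-\frac{\lambda^2}{4}\Big)+\bigO(s/N).
\end{align*}
Substitute this and $N(N+\lambda)=\nu^2-\lambda^2/4$ into \eqref{deform}. The denominator $s$ cancels, also in the error term. Uniformly for $0<s<\frac13$, we get
\[
F'(s)=\Big(2+\frac{3s}{2}\Big)\nu^2-\frac{\lambda^2}{2(1-s)}+\frac18\Big(\frac{1}{1-s}-\frac{1}{1+3s}\Big)+\bigO(N^{-1}).
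\]
Integration yields
\begin{equation}\label{integral}
F(\tfrac13)-F(0)=\frac34\nu^2-\frac{\lambda^2}{2}\log\frac32+\frac{\log 3}{8}-\frac{\log 2}{6}+\bigO(N^{-1}).
\end{equation}
Finally, insert \eqref{integral} and Lemma \ref{lem:A} into \eqref{start}. The terms $\pm\frac34\nu^2$ cancel, and the two multiples of $N(N+\lambda)$ add up to $-\frac12N(N+\lambda)\log3$. The remaining terms are those of \eqref{main}, and Theorem \ref{Th1} follows.\qed

\section{First order estimate for the recurrence coefficients}\label{sec:est}

Here we prove Proposition \ref{prop:est} by comparing the solution of \eqref{freud} with an explicit solution of the linearised equation.

\subsection{Linearisation}

Put $u_k=b_k-1$. Then \eqref{freud} becomes
\begin{equation}\label{nonlinear}
u_k+sb_k(Su)_k=\varepsilon_k,
\end{equation}
where
\[
\varepsilon_k=\frac{a_k}{\nu}-1=\frac{2(k-2N)+1-(-1)^k(2\lambda+1)}{4\nu}.
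\]
The operator $S$ multiplies affine sequences by $3$, and the sequence $(-1)^k$ by $-1$. Therefore
\[
v_k=\frac{1}{4\nu}\Big(\frac{2(k-2N)+1}{1+3s}-(-1)^k\,\frac{2\lambda+1}{1-s}\Big)
\]
solves $v_k+s(Sv)_k=\varepsilon_k$ exactly. Subtracting this equation from \eqref{nonlinear}, we find that $d_k=u_k-v_k$ satisfies
\begin{equation}\label{difference}
\big(1+sb_k+s(Sv)_k\big)d_k=-sb_k(d_{k-1}+d_{k+1})-sv_k(Sv)_k.
\end{equation}
Since $v_{2N}=\omega/\nu$ and $v_{2N-1}=-\omega/\nu$, we have to show that $d_{2N}$ and $d_{2N-1}$ are $\bigO(s/N^2)$.

\subsection{Contraction}

Let $L=\lfloor\sqrt N\rfloor$, and consider the indices with $|k-2N|\le L+1$. Uniformly in $s$, both $\varepsilon_k$ and $v_k$ are $\bigO((1+|k-2N|)/N)$. So for all $N$ beyond a threshold depending only on $\lambda$, these indices satisfy $k\ge1$, $\varepsilon_k<\frac13$ and $|v_k|\le\frac16$.

If one of them had $b_k\ge2$, then, as $b_{k\pm1}\ge0$, the left side of \eqref{freud} would be at least $2(1-s)\ge\frac43$. This contradicts $\varepsilon_k<\frac13$. Hence
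\[
0<b_k<2\quad\text{and}\quad|d_k|<2\qquad\text{for }|k-2N|\le L+1.
\]
For $|k-2N|\le L$ we also have $|s(Sv)_k|\le\frac16$, so \eqref{difference} implies
\[
|d_k|\le\frac{2sb_k}{\frac56+sb_k}\max\big(|d_{k-1}|,|d_{k+1}|\big)+\frac65\,s\,|v_k(Sv)_k|.
\]
The first fraction increases with $b_k$, so it is at most
\[
\theta=\frac{4s}{\frac56+2s}\le\min\Big(\frac89,\,5s\Big).
\]
Writing $\delta_i=\max\{|d_k|:|k-2N|\le i\}$, we obtain a constant $C=C(\lambda)$ such that
\[
\delta_i\le\theta\,\delta_{i+1}+\frac{Cs\,i^2}{N^2},\qquad 1\le i\le L.
\]
Iterating this inequality and using $\delta_{L+1}<2$ gives
\[
\delta_1\le\frac{Cs}{N^2}\sum_{i\ge1}i^2\Big(\frac89\Big)^{i-1}+10s\Big(\frac89\Big)^{L-1}=\bigO\Big(\frac{s}{N^2}\Big).
\]
This proves Proposition \ref{prop:est}.\qed

\appendix
\section{The ratio of the Laguerre and gGUE determinants}\label{app}

The monic Laguerre polynomials for the weight $x^\alpha e^{-x}$, $\alpha>-1$, have squared norms $j!\,\Gamma(j+\alpha+1)$ \cite[\S5.1]{Szego}. Since $G(z+1)=\Gamma(z)G(z)$ and $G(1)=1$, it follows that
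\begin{equation}\label{laguerre}
\Lambda_n(\alpha):=\det\big[\Gamma(i+j+\alpha+1)\big]_{i,j=0}^{n-1}=\frac{G(1+n)\,G(1+n+\alpha)}{G(1+\alpha)}.
\end{equation}
We use two classical facts about $G$; see \cite{Barnes} and \cite[\S5.17]{NIST}. The first is the asymptotic expansion of $\log G$. After a shift by a bounded real number $a$, it states that as $x\to+\infty$,
\begin{equation}\label{barnes}
\begin{split}
\log G(1+x+a)={}&\Big(\frac{x^2+a^2}{2}-\frac1{12}\Big)\log x-\frac34x^2+a(x\log x-x)\\
&+\frac{x+a}{2}\log(2\pi)+\zeta'(-1)+\bigO(x^{-1}).
\end{split}
\end{equation}
The second is the value $G(\frac12)=2^{1/24}\pi^{-1/4}e^{3\zeta'(-1)/2}$, which gives
\begin{equation}\label{half}
\log\big(G(\tfrac12)G(\tfrac32)\big)=\frac{\log2}{12}+3\zeta'(-1).
\end{equation}

\begin{lemma}\label{lem:A}
For fixed $\lambda>-1$, as $N\to\infty$,
\begin{align*}
\log\frac{D_N(1,0)}{\DG}={}&\frac{N(N+\lambda)}{2}\log(2\nu)-\frac34\nu^2+\Big(\frac{\lambda^2}{4}-\frac1{12}\Big)\log N+\frac{\lambda^2}{4}\log2\\
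&+\zeta'(-1)-\log\frac{G(\frac32)G(\frac12)G(\lambda+1)}{G(\frac{\lambda+3}{2})G(\frac{\lambda+1}{2})}+\bigO(N^{-1}).
\end{align*}
\end{lemma}

\begin{proof}
By definition $D_N(1,0)=\Lambda_N(\lambda)$. The $(i,j)$ entry of the matrix defining $\DG$ is $\Gamma(\frac{i+j+\lambda+1}{2})$ for even $i+j$, and zero otherwise. Separating even and odd indices, as in \cite{MN}, gives
\[
\DG=\Lambda_{\lceil N/2\rceil}\big(\tfrac{\lambda-1}{2}\big)\,\Lambda_{\lfloor N/2\rfloor}\big(\tfrac{\lambda+1}{2}\big).
\]
Put $\kappa=\lceil N/2\rceil-N/2\in\{0,\frac12\}$. By \eqref{laguerre},
\[
\frac{D_N(1,0)}{\DG}=\frac{G(\frac{\lambda+3}{2})G(\frac{\lambda+1}{2})}{G(\lambda+1)}\,Q,\qquad
Q=\frac{G(1+\nu-\frac{\lambda}{2})\,G(1+\nu+\frac{\lambda}{2})}{\prod_aG(1+\frac{\nu}{2}+a)},
\]
where $a$ runs through the four shifts $-\frac{\lambda}{4}\pm\kappa$ and $\frac{\lambda}{4}\pm(\frac12-\kappa)$. For both values of $\kappa$, these shifts have sum $0$ and sum of squares $\frac{\lambda^2}{4}+\frac12$. Apply \eqref{barnes} with $x=\nu$ in the numerator of $Q$ and with $x=\nu/2$ in the denominator. The terms linear in the shifts cancel, as do the multiples of $\log(2\pi)$, and we are left with
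\[
\log Q=\Big(\frac{\nu^2}{2}+\frac{\lambda^2}{8}-\frac1{12}\Big)\log(2\nu)-\frac34\nu^2-2\zeta'(-1)+\bigO(N^{-1}).
\]
The coefficient of $\log(2\nu)$ equals $\frac12N(N+\lambda)+\frac{\lambda^2}{4}-\frac1{12}$. The lemma now follows from $\log\nu=\log N+\bigO(N^{-1})$ and \eqref{half}.
\end{proof}

\end{document}
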